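\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\title{Global continuation of wave trains and the exact domain\\ of wavefronts in delayed KPP type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We describe the set of delays $h$ and speeds $c$ for which the equation $u_t=\Delta u+uG(u(t-h,x))$ has a travelling front, monotone or not. Here $G$ is an arbitrary $C^1$ function with $G'<0$ and $G(1)=0$. For every admissible speed these delays form an interval, whose endpoint $h_*(c)$ is continuous in $c$. Beyond it, the wave leaves behind a periodic train whose amplitude increases strictly with $h$. The result follows from a complete classification of periodic travelling waves: for each speed and each amplitude there is exactly one profile, all delays being taken together. The key fact is that periodic solutions with \emph{different} delays cannot intersect in the phase plane. We prove it by averaging Rolle's theorem over a torus. The theory covers the delayed KPP-Fisher and food-limited equations.
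\end{abstract}

\section{Introduction and main result}

This work gives an exact criterion for the existence of travelling fronts $u=\phi(\nu\cdot x+ct)$, $|\nu|=1$, $c>0$, not assumed to be monotone, in the delayed equation of KPP type
\begin{equation}\label{pe}
u_t(t,x)=\Delta u(t,x)+u(t,x)\,G(u(t-h,x)),\qquad u\ge0,\ x\in\R^m .
\end{equation}
Our only hypothesis is
\begin{description}
\item[(G)] $G\in C[0,\infty)\cap C^1(0,\infty)$, $G(1)=0$, and $G'(u)<0$ for $u>0$.
\end{description}
The profile of a wave satisfies
\begin{equation}\label{e1}
\phi''(t)-c\phi'(t)+\phi(t)\,G(\phi(t-ch))=0,\qquad t\in\R .
\end{equation}
A positive bounded solution with $\phi(-\infty)=0$ is a \emph{semi-wavefront}. It is a \emph{wavefront} if also $\phi(+\infty)=1$. A positive non-constant periodic solution is a \emph{wave train}, and its \emph{amplitude} is $\ln(\max\phi/\min\phi)$.

Monotone wavefronts are well understood. For $G(u)=1-u$ their domain of existence was found in \cite{GT11,KO}. Gomez and Trofimchuk \cite{GT14} extended that criterion to a class of KPP type equations by a global continuation of the fronts. They pointed out that their method does not seem to reach non-monotone profiles. This matters, because for $G(u)=1-u$ no front is monotone once $h>0.57$.

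Much less is known about oscillating fronts. For $G(u)=1-u$, Has\'ik and Trofimchuk proved that they exist for all $c\ge2$ when $h\le3/2$ \cite{HT15}, and that there are none beyond the first Hopf value of the delay \cite{HT14}. Ducrot and Nadin \cite{DN} showed for the same equation that a wave which does not converge to $1$ approaches a wave train. Semi-wavefronts for general $G$ were studied in \cite{HKNT}, and their uniqueness in \cite{ST}. As far as we know, the published results leave open whether the delays admitting a wavefront form an interval, and how many wave trains there are. The obstacle is that the main available tool, the discrete Lyapunov functional of Mallet-Paret and Sell \cite{MPS1,MPS2}, compares solutions of one and the same equation. It does not relate different delays.

Two preliminary facts are needed to state our results. Set $c_*=2\sqrt{G(0)}$ and $g(v)=-G(e^v)$. The first fact is essentially known \cite{HT14,HKNT}; we include a short proof under {\bf (G)}.

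\begin{lemma}\label{sw}
Let $h>0$. Equation \eqref{e1} has a semi-wavefront if and only if $c\ge c_*$. For such $c$, put $r=ch$ and $K=g(cr/2)/c$. If $\phi=e^v$ is a semi-wavefront or a wave train, then
\[
v\le cr/2,\qquad -K\le v'\le c/2,\qquad\text{and}\quad v'(t)>0\ \text{ whenever }\ v(t)<-Kr .
\]
\end{lemma}

Second, put $\beta=|G'(1)|$. The characteristic function $z^2-cz-\beta e^{-chz}$ of \eqref{e1} at $1$ vanishes at $z=i\omega$, $\omega>0$, exactly when $\omega=\omega_0$ and $ch\omega_0\in\theta_0+2\pi\Z$, where
\[
\omega_0^4+c^2\omega_0^2=\beta^2,\qquad \theta_0=\frac\pi2+\arctan\frac{\omega_0}{c}.
\]
The first Hopf value of the delay is therefore
\[
h_L(c)=\frac{\theta_0}{c\,\omega_0}>\frac{\pi}{2\beta}.
\]

Our first theorem lists all wave trains.

\begin{theorem}\label{trains}
Assume {\bf (G)}, and let $c>0$, $a>0$. Up to translation, there is exactly one periodic function $\psi_{a,c}$ of amplitude $a$ which is a wave train of speed $c$ for some delay. It has one local maximum and one local minimum in each minimal period $P(a,c)$. It solves \eqref{e1} precisely for the delays
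\[
h=H(a,c)+nP(a,c)/c,\quad n=0,1,2,\dots,\qquad\text{where }\ 0<cH(a,c)<P(a,c).
\]
For fixed $c$, the curves $(\psi_{a,c},\psi_{a,c}')$ are nested around $(1,0)$ and expand as $a$ grows. The functions $H$ and $P$ extend continuously to $[0,\infty)\times(0,\infty)$, with $H(0,c)=h_L(c)$.
\end{theorem}

The main result shows that the function $H$ decides the fate of every semi-wavefront.

\begin{theorem}\label{main}
Assume {\bf (G)}. For $c\ge c_*$ we have $H(a,c)\to\infty$ as $a\to\infty$, and
\[
h_*(c):=\min_{a\ge0}H(a,c)\in(0,h_L(c)]
\]
is continuous in $c$. Let $\phi$ be any semi-wavefront with speed $c$ and delay $h>0$.
\begin{enumerate}
\item[(i)] If $h<h_*(c)$, then $\phi$ is a wavefront.
\item[(ii)] If $h>h_*(c)$, then $\phi$ approaches, as $t\to+\infty$, the set of translates of $\psi_{A,c}$, where
\[
A=A(h,c):=\max\{a\ge0:\ H(a,c)\le h\}>0 .
\]
In particular, there is no wavefront. The amplitude $A(h,c)$ is strictly increasing in $h$ and tends to $\infty$ with $h$.
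\item[(iii)] If $h=h_*(c)$, then $\phi$ is a wavefront when $H(a,c)>h_L(c)$ for all $a>0$. Otherwise it approaches the translates of $\psi_{A,c}$, with $A>0$ as in (ii).
\end{enumerate}
\end{theorem}

\begin{remark}
a) For every $G$, the domain of wavefronts is thus the region $c\ge c_*$ below one continuous curve. No convexity, Schwarzian or smallness condition is involved.

b) The threshold is exact but, in general, not explicit. Proposition \ref{nl} shows that it cannot be read off from the linearizations at the equilibria. We do \emph{not} decide whether $h_*=h_L$ for $G(u)=1-u$, as conjectured in \cite{HT14}. Equations of Mackey-Glass type, the other class treated in \cite{GT14}, are not covered.

c) That periodic orbits with the \emph{same} delay do not intersect in a phase plane goes back to Kaplan and Yorke \cite{KY} and to \cite{MPS2}. For scalar first order equations with monotone feedback, nesting across delays and parametrization by amplitude are, to our knowledge, due to L\'opez-Nieto \cite{LN}. Theorem \ref{trains} is a counterpart of that picture for the wave equation \eqref{e1}. Our proof uses no result of \cite{LN} and no Floquet theory.
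\end{remark}

Section 2 contains applications. The non-intersection theorem is proved in Section 3, and Theorems \ref{trains} and \ref{main} in Section 4. Lemma \ref{sw} is proved in the Appendix.

\section{Applications}

\subsection{The delayed KPP-Fisher equation}
Let $G(u)=1-u$, so that $c_*=2$ and $h_L(2)=1.86\ldots$ The conjecture of \cite{HT14} asserts that a wavefront exists if and only if $c\ge2$ and $h\le h_L(c)$. Its formal limit $c=\infty$ corresponds to Wright's conjecture, proved with computer assistance in \cite{BJ}.

\begin{corollary}
For every $c\ge2$, the delays for which the delayed KPP-Fisher equation has a wavefront of speed $c$ form an interval with endpoints $0$ and $h_*(c)\in(3/2,h_L(c)]$. The conjecture holds at the speed $c$ if and only if a wavefront exists for the single delay $h=h_L(c)$.
\end{corollary}

\begin{proof}
The case $h=0$ is classical. By \cite[Theorem 1.1]{HT15}, a wavefront exists for $h=3/2$ and every $c\ge2$. Since $3/2<h_L(c)$, parts (ii) and (iii) of Theorem \ref{main} exclude $h_*(c)\le3/2$. The other assertions are contained in that theorem.
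\end{proof}

\subsection{The food-limited model}
Let $G(u)=(1-u)/(1+\gamma u)$ with $\gamma\ge0$. It was conjectured in \cite[Section 1]{HKNT} that each semi-wavefront of this model either converges to $1$ or becomes periodic at $+\infty$. Theorem \ref{main} confirms this and adds the following.

\begin{corollary}
For all $\gamma\ge0$ and $c\ge2$, the semi-wavefront converges to $1$ below a critical delay and to a wave train above it. This train is the largest of all wave trains with the same speed and delay, and its amplitude increases strictly with the delay.
\end{corollary}

\subsection{Nonlinearly determined thresholds}
\begin{proposition}\label{nl}
Let $G$ satisfy {\bf (G)} and let $c\ge c_*$. One can change $G$ in an arbitrarily small neighbourhood of $1$, keeping {\bf (G)}, so that $h_*(c)/h_L(c)$ becomes arbitrarily small.
\end{proposition}

\begin{proof}
Take $G_n$ satisfying {\bf (G)}, equal to $G$ outside $(1-1/n,1+1/n)$, and with $|G_n'(1)|\le1/n$. Then $G_n\to G$ uniformly, and the corresponding Hopf values exceed $n\pi/2$. By Remark \ref{rem} below, the wave trains of amplitude $1$ have bounded periods $P_n$. The thresholds are smaller than $P_n/c$, so they stay bounded.
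\end{proof}

\section{An associated chain of linear equations}

With $v=\ln\phi$ and $r=ch$, equation \eqref{e1} becomes
\begin{equation}\label{E}
v''(t)=cv'(t)-v'(t)^2+g(v(t-r)),\qquad g'>0,\quad g(0)=0,
\end{equation}
or, equivalently,
\begin{equation}\label{Ei}
\big(e^{v(t)-ct}v'(t)\big)'=e^{v(t)-ct}g(v(t-r)).
\end{equation}
The \emph{phase curve} of $v$ is $t\mapsto(v(t),v'(t))$. The speed $c>0$ is fixed in this section, whose main result is the following.

\begin{theorem}\label{key}
Let $v$ and $w$ be periodic solutions of \eqref{E} with arbitrary delays $r$ and $\rho$, and let $w$ be non-constant. If $v(0)=w(0)$ and $v'(0)=w'(0)$, then $v\equiv w$.
\end{theorem}

Write $Z(q;I)$ for the number of sign changes of a continuous function $q$ on an interval $I$. This is the supremum of those $n$ for which $q$ takes alternating signs at some points $t_0<\dots<t_n$ of $I$. It is additive over adjacent intervals if $q\ne0$ at the junction. We use Rolle's theorem in the form that underlies the Budan-Fourier rule.

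\begin{lemma}\label{rolle}
Let $(eq)'=\lambda\tilde q$ on $I=[\alpha,\alpha']$, where $e,\lambda$ are positive and continuous. Suppose that $q\tilde q\ne0$ at both ends of $I$. Put $\chi(t)=1$ if $q(t)\tilde q(t)<0$, and $\chi(t)=0$ otherwise. Then
\[
Z(\tilde q;I)\ge Z(q;I)+\chi(\alpha')-\chi(\alpha).
\]
\end{lemma}

\begin{proof}
Let $n=Z(q;I)$. If $n=0$, only the case $\chi(\alpha)=0$, $\chi(\alpha')=1$ needs checking, and then $\tilde q$ has opposite signs at the two ends.

If $1\le n<\infty$, choose $\alpha=t_0<\dots<t_n=\alpha'$ at which the signs of $q$ alternate. By the mean value theorem, $\tilde q$ has the sign of $q(t_i)$ at some point of $(t_{i-1},t_i)$. This gives $n-1$ sign changes of $\tilde q$. The point $\alpha$ adds one if $\chi(\alpha)=0$, and $\alpha'$ adds one if $\chi(\alpha')=1$. If $n=\infty$, the same argument gives $Z(\tilde q;I)=\infty$.
\end{proof}

We apply this to chains of equations
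\begin{equation}\label{chain}
d_j''=k_j(t)\,d_j'+b_j(t)\,d_{j+1},\qquad b_j>0 .
\end{equation}
The factor $\exp(-\int k_j)$ shows that both pairs $(d_j,d_j')$ and $(d_j',d_{j+1})$ are related as in Lemma \ref{rolle}. Gronwall's inequality, applied to $\sup_{j\ge0}(|d_j|+|d_j'|)$, gives a uniqueness property:
\begin{description}
\item[(U)] Suppose that $d_j,d_j',k_j,b_j$ are bounded uniformly in $j\ge0$ and $t$. If $d_j(t_0)=d_j'(t_0)=0$ for all $j\ge0$, then $d_0\equiv0$.
\end{description}

\begin{lemma}\label{fin}
A non-constant periodic solution $w$ of \eqref{E} changes sign and has finitely many critical points in a period. Every level set of $w$ or of $w'$ has measure zero.
\end{lemma}

\begin{proof}
Let $\rho$ be the delay. If $w$ did not change sign, then $e^{w-ct}w'$ would be monotone by \eqref{Ei}. Its zeros are unbounded in both directions, so it would vanish identically.

The functions $d_j(t)=w'(t-j\rho)$ satisfy a chain \eqref{chain}. If the zeros of $d_0$ accumulate at $t_0$, then by Rolle's theorem so do those of every $d_j$ and $d_j'$. By {\bf (U)}, $w$ is then constant. Hence $w$ is piecewise strictly monotone, and its level sets are locally finite.

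At a non-isolated point of a level set of $w'$ we have $w''=0$. Then \eqref{E} prescribes the value $w(t-\rho)$, so there are finitely many such points in a period. The level set is therefore countable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $P$ and $Q$ be periods of $v$ and $w$. For $j\in\Z$ and $s\in\R$, put
\[
d_j(t,s)=v(t-jr)-w(t+s-j\rho).
\]
Subtracting the two equations, we see that for each $s$ these functions of $t$ satisfy \eqref{chain}. The coefficient $b_j$ is a mean value of $g'$, and all coefficients are uniformly bounded. Set $q_{2j}=d_j$ and $q_{2j+1}=\partial_td_j$. By Lemma \ref{fin}, for each fixed $t$ all the numbers $q_i(t,s)$ are non-zero for almost every $s$. Note also that
\begin{equation}\label{sym}
d_j(t+P,s)=d_j(t,s+P),\qquad d_j(t,s)=d_0\big(t-jr,\ s+j(r-\rho)\big).
\end{equation}

\emph{Step I: the averaged number of sign changes.} For a compact interval $I$, define
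\[
N(I)=\int_0^QZ(d_0(\cdot,s);I)\,ds .
\]
The integrand is lower semicontinuous and $Q$-periodic in $s$. We claim that $N(I)<\infty$. This is clear if $v$ is constant. Otherwise, by Lemma \ref{fin}, a bounded part of the $(t,t')$-plane is covered by finitely many rectangles on which $v(t)$ and $w(t')$ are strictly monotone. In each rectangle the set $v(t)=w(t')$ is empty or is the graph of a continuous monotone function $t'=\vartheta(t)$. By Banach's indicatrix theorem, the number of solutions of $\vartheta(t)-t=s$ has integral in $s$ equal to the total variation of $\vartheta(t)-t$. This is finite, which proves the claim.

The function $N$ is additive. By \eqref{sym} it is invariant under translation by $P$. It therefore takes the same value on all intervals of length $2P$. Using \eqref{sym} again, we find that
\begin{equation}\label{same}
\int_0^QZ(d_j(\cdot,s);[-P,P])\,ds\quad\text{is finite and does not depend on } j .
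\end{equation}

\emph{Step II: Rolle's inequality is an equality.} Let $\chi_i(t,s)$ be the function of Lemma \ref{rolle} for the pair $(q_i,q_{i+1})$. For $I=[\alpha,\alpha']\subset[-P,P]$, define the defect
\[
\Delta_i(I,s)=Z(q_{i+1};I)-Z(q_i;I)+\chi_i(\alpha,s)-\chi_i(\alpha',s).
\]
For almost every $s$, all terms are finite by \eqref{same} and Lemma \ref{rolle}. The defects are non-negative and additive in $I$.

Take $I=[-P,P]$ and integrate $\Delta_{2j}+\Delta_{2j+1}$ over $s\in[0,Q]$. The terms $Z(q_{2j+1};I)$ cancel. The other two counting terms cancel by \eqref{same}. The boundary terms cancel by the first identity in \eqref{sym}. So the integral is zero. Consequently, for each $\tau\in(0,P)$,
\begin{equation}\label{zero}
\Delta_i([-\tau,\tau],s)=0\qquad\text{for all } i\in\Z\text{ and almost every } s .
\end{equation}

\emph{Step III: a finite block of zeros.} By assumption, $q_0(0,0)=q_1(0,0)=0$. Suppose that $v\not\equiv w$. By {\bf (U)}, $q_i(0,0)\ne0$ for some $i>1$.

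The same is true for some $i<0$. Indeed, the pair $(q_{2j},q_{2j+1})(0,0)$ is the value of a continuous function on the torus $\R/P\Z\times\R/Q\Z$ at the point $-j(r,\rho)$. A closed subsemigroup of a compact group is a subgroup. Hence the points with $j\le0$ and those with $j\in\Z$ have the same closure. If the pair vanished for all $j\le0$, it would vanish for all $j$.

So there are integers $m<0$ and $n>1$ such that, at $(t,s)=(0,0)$,
\[
q_m\ne0,\qquad q_{m+1}=\dots=q_{n-1}=0,\qquad q_n\ne0 .
\]

\emph{Step IV: the contradiction.} Choose $\tau\in(0,P)$ so small that $q_m(\cdot,0)$ and $q_n(\cdot,0)$ do not vanish on $[-\tau,\tau]$. By downward induction, for $m<i<n$ and $0<|t|\le\tau$, the number $q_i(t,0)$ has the sign of $q_n(0,0)\,t^{n-i}$. Thus, for $s=0$,
\[
\sum_{i=m}^{n-1}\chi_i(-\tau,s)\ge n-m-1\ge2,\qquad \sum_{i=m}^{n-1}\chi_i(\tau,s)\le1,
\]
and $q_m,q_n$ have no zeros on $[-\tau,\tau]$. By continuity, all of this remains true for $s$ near $0$. Summing the defects, we obtain
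\[
\sum_{i=m}^{n-1}\Delta_i([-\tau,\tau],s)\ge1
\]
for almost every $s$ near $0$. This contradicts \eqref{zero}.
\end{proof}

An \emph{arc} of a solution is its restriction to a maximal interval of strict monotonicity. We shall use the following observation.
\begin{description}
\item[(I)] Let two arcs, both increasing or both decreasing, have ranges with endpoints $m_1<M_1$ and $m_2<M_2$. Suppose that $-\infty\le m_1\le m_2\le M_1\le M_2$, and that the finite endpoints are turning values. Then the phase curves of the arcs meet.
\end{description}
Indeed, on each arc $|v'|$ is a continuous function of $v\in[m_2,M_1]$. The first of these functions vanishes at $M_1$ and the second at $m_2$, so they are equal somewhere.

\begin{corollary}\label{nest}
A non-constant periodic solution of \eqref{E} has one local maximum and one local minimum in a minimal period. Its phase curve is a Jordan curve with the origin in its interior. If two such solutions, with arbitrary delays, are not translates of each other, then one curve lies inside the other and has the smaller amplitude.
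\end{corollary}

\begin{proof}
Apply Theorem \ref{key} to two translates of the solution. It shows that the phase curve passes twice through a point only at times which differ by a period. So it is a Jordan curve.

Take an arc with the shortest range. Its two neighbours satisfy the assumptions of {\bf (I)}, so their phase curves meet, at times $t_1<t_2$. Then $t_2-t_1$ is a period during which the solution turns only twice. This proves the first assertion.

The curve thus consists of two graphs over $[\min v,\max v]$, one in each closed half-plane. This interval has $0$ in its interior by Lemma \ref{fin}. Theorem \ref{key}, with the zero solution, shows that the curve misses the origin. Hence it encloses the origin. Finally, distinct curves are disjoint by Theorem \ref{key}, and disjoint Jordan curves enclosing a common point are nested.
\end{proof}

\section{Global continuation of wave trains}

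\subsection{Compactness}
Put $g_\varepsilon(\xi)=g(\varepsilon\xi)/\varepsilon$ for $\varepsilon>0$, and $g_0(\xi)=\beta\xi$. This function is continuous in $(\varepsilon,\xi)$ and has the sign of $\xi$. For $v=\varepsilon\xi$, equation \eqref{E} reads
\begin{equation}\label{Ee}
\xi''-c\xi'+\varepsilon\xi'^2=g_\varepsilon(\xi(t-r)).
\end{equation}

\begin{lemma}\label{sol}
Let $X''-cX'+\varepsilon X'^2=g_\varepsilon(Y)$ on $\R$, with $X'$ bounded, $X\not\equiv0$ and $X(\pm\infty)=0$. Then $Z(Y;\R)\ge Z(X;\R)+1$.
\end{lemma}

\begin{proof}
Let $X$ take alternating signs at $n+1$ points, $n\ge0$. Since $X(\pm\infty)=0$, the function $W=e^{\varepsilon X-ct}X'$ takes alternating signs at $n+2$ points. Since $W(+\infty)=0$, so does $W'=e^{\varepsilon X-ct}g_\varepsilon(Y)$.
\end{proof}

\begin{lemma}\label{comp}
Let $v_n$ be non-constant periodic solutions of \eqref{E} with bounded amplitudes, speeds $c_n\to c>0$, minimal periods $P_n$ and delays $r_n\in(0,P_n)$. Put $\varepsilon_n=\max|v_n|$. Along a subsequence,
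\[
P_n\to P\in(0,\infty),\qquad r_n\to r\in(0,P),\qquad \varepsilon_n\to\varepsilon\ge0,\qquad v_n/\varepsilon_n\to\xi\ \text{ in } C^2_{\rm loc}.
\]
The limit $\xi$ is a $P$-periodic solution of \eqref{Ee} with non-zero first Fourier coefficient.
\end{lemma}

\begin{proof}
Since $v_n$ changes sign, $\varepsilon_n$ is bounded, and we may assume that $\varepsilon_n\to\varepsilon$. By \eqref{Ei}, the functions $\xi_n=v_n/\varepsilon_n$ satisfy
\begin{equation}\label{int}
\xi_n'(t)=-\int_t^\infty e^{c_n(t-s)+\varepsilon_n(\xi_n(s)-\xi_n(t))}\,g_{\varepsilon_n}(\xi_n(s-r_n))\,ds .
\end{equation}
So $\xi_n'$ and $\xi_n''$ are uniformly bounded. As $\xi_n$ has a zero and $\max|\xi_n|=1$, the periods $P_n$ are bounded away from $0$.

Suppose that $P_n\to\infty$. Choose $t_n$ with $|\xi_n(t_n)|=1$. Along a subsequence, $\xi_n(t_n-jr_n+\cdot)\to X_j$ locally uniformly for $j=-1,0,\dots,3$, and $X_0\not\equiv0$. By Corollary \ref{nest}, each $X_j$ has at most two sign changes and at most three intervals of monotonicity. In particular, the limits $X_j(\pm\infty)$ exist.

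Passing to the limit in \eqref{int} expresses $X_j'$ in terms of $X_j$ and $X_{j+1}$. It gives
\[
X_j'(\pm\infty)=-g_\varepsilon(X_{j+1}(\pm\infty))/c,\qquad j=-1,\dots,2 .
\]
These limits must vanish, because $X_j$ is bounded. Hence $X_j(\pm\infty)=0$ for $j=0,\dots,3$. Three applications of Lemma \ref{sol} give $Z(X_3;\R)\ge3$, a contradiction.

We may therefore assume that $P_n\to P\in(0,\infty)$ and $r_n\to r\in[0,P]$, and that $\xi_n\to\xi$ in $C^2_{\rm loc}$. The limit solves \eqref{Ee}, has a zero, and satisfies $\max|\xi|=1$. If $r\in\{0,P\}$, then at a point where $|\xi|=1$ the derivative $\xi''=g_\varepsilon(\xi)$ has the sign of $\xi$. This is impossible.

Finally, $\xi$ is non-constant. It is non-decreasing on some interval $|t-t_0|\le\ell$, $0<\ell<P/2$, and non-increasing on the rest of the period. With $\omega=2\pi/P$,
\[
\int_0^P\xi'(t)\cos\omega(t-t_0)\,dt=\int_0^P\xi'(t)\,\big[\cos\omega(t-t_0)-\cos\omega\ell\big]\,dt>0 .
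\]
So the first Fourier coefficient of $\xi$ is not zero.
\end{proof}

\begin{remark}\label{rem}
The bound on $P_n$ used only that $g_{\varepsilon_n}$ converges uniformly on $[-1,1]$ to a continuous function having the sign of its argument. It therefore also holds when $v_n$ has amplitude $1$ and solves \eqref{E} with a nonlinearity $g^{(n)}$, where $g^{(n)}\to g$ locally uniformly.
\end{remark}

\subsection{Proof of Theorem \ref{trains}}
Uniqueness, nesting and the shape of the profile follow from Corollary \ref{nest}. Since $g$ is injective, two delays are admissible for the same profile exactly when the corresponding values of $r$ differ by a period. A multiple of the period is not an admissible $r$: at the positive maximum of $v$ we would get $v''=g(v)>0$. This gives the list of delays.

\emph{Existence.} Fix $c$. We seek $v(t)=\varepsilon z(\omega t)$ and $r=\theta/\omega$, where
\[
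(z,\omega,\theta)\in\Omega:=C^1(\R/2\pi\Z)\times(0,\infty)\times(0,2\pi)
\]
and
\begin{equation}\label{LS}
\omega^2z''-c\omega z'+\varepsilon\omega^2z'^2=g_\varepsilon(z(\cdot-\theta)),\qquad \frac1\pi\int_0^{2\pi}z(t)e^{-it}\,dt=1 .
\end{equation}
This is the fixed point problem for the map which sends $z$ and $\omega+i\theta$ to
\[
(1-\partial^2)^{-1}\Big[z-\frac c\omega z'+\varepsilon z'^2-\frac{g_\varepsilon(z(\cdot-\theta))}{\omega^2}\Big]
\quad\text{and}\quad
\omega+i\theta+\frac1\pi\int_0^{2\pi}ze^{-it}\,dt-1 .
\]
The map is completely continuous, jointly in $\varepsilon\ge0$, on bounded sets where $\omega$ stays away from $0$.

For $\varepsilon=0$, the first harmonic of \eqref{LS} gives $-\omega^2-ic\omega=\beta e^{-i\theta}$, that is, $(\omega,\theta)=(\omega_0,\theta_0)$. All other harmonics vanish, because $|k^2\omega_0^2+ikc\omega_0|\ne\beta$ for $|k|\ne1$. Thus $p_0=(\cos,\omega_0,\theta_0)$ is the only fixed point in $\Omega$.

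The map is Fr\'echet differentiable at $p_0$. Let $(\zeta,\omega_1,\theta_1)$ solve the linearization of \eqref{LS} there. The second equation removes the first harmonic of $\zeta$, and the other harmonics vanish as before. The first harmonic of the first equation gives
\[
(2\omega_0+ic)\,\omega_1=(c\omega_0-i\omega_0^2)\,\theta_1 .
\]
The determinant of this real system is $\pm(2\omega_0^3+c^2\omega_0)\ne0$, so $\omega_1=\theta_1=0$. Hence $p_0$ has Leray-Schauder index $\pm1$.

By the Leray-Schauder continuation principle \cite{De}, the connected component $\mathcal C$ of $(0,p_0)$ in the set of solutions in $[0,\infty)\times\Omega$ is not compact. A point of $\mathcal C$ with $\varepsilon>0$ gives a non-constant periodic solution of \eqref{E}. Its minimal period is $2\pi/\omega$, since its first Fourier coefficient is not zero, and its delay $r$ is smaller than this period.

Suppose that the amplitude $\varepsilon(\max z-\min z)$ is bounded on $\mathcal C$, and apply Lemma \ref{comp} to a sequence in $\mathcal C$. Along a subsequence, $(\omega_n,\theta_n)$ converges in $(0,\infty)\times(0,2\pi)$, and $z_n/\max|z_n|$ converges to a function with non-zero first coefficient. By the normalization in \eqref{LS}, $z_n$ converges. So does $\varepsilon_n=\max|v_n|/\max|z_n|$. Thus $\mathcal C$ is compact, a contradiction. The amplitude is therefore unbounded on the connected set $\mathcal C$, and it takes every positive value.

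\emph{Continuity.} Let $(a_n,c_n)\to(a,c)$ with $a_n>0$, and apply Lemma \ref{comp} to $v_n=\ln\psi_{a_n,c_n}$. If $a>0$, each limit $\varepsilon\xi$ is a periodic solution of amplitude $a$, with minimal period $P$ and delay $r\in(0,P)$. By uniqueness, $P=P(a,c)$ and $r=cH(a,c)$. If $a=0$, then $\varepsilon=0$, and the first harmonic of \eqref{Ee} gives $P=2\pi/\omega_0$ and $r=\theta_0/\omega_0$. \qed

\subsection{Asymptotic behaviour of semi-wavefronts}
In this subsection $c\ge c_*$, $r>0$, and $e^v$ is a semi-wavefront. By Lemma \ref{sw}, $v'>0$ near $-\infty$, and $v,v',v''$ are bounded on $[0,\infty)$. The next lemma is the standard use of the functional of \cite{MPS1}.

\begin{lemma}\label{simple}
Let $d''=k(t)d'+b(t)d(t-r)$ on $\R$, with $k,b$ continuous and $b>0$. Suppose that $d>0$ near $-\infty$, and that $d,d',k$ and $1/b$ are bounded on $[0,\infty)$. Then all zeros of $d$ are simple.
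\end{lemma}

\begin{proof}
Let $t_0$ be the first multiple zero. For $t<t_0$ with $d(t)d'(t)d(t-r)\ne0$, let $\sigma(t)$ be the number of sign changes in the triple $(d(t),d'(t),d(t-r))$. Put
\[
V(t)=Z(d;[t-r,t])+\sigma(t).
\]
Two applications of Lemma \ref{rolle} show that $V$ is non-increasing. Near $-\infty$ we have $V\le2$. So $V\le2$ wherever it is defined.

Just to the left of $t_0$, the function $d(t-r)$ has a constant sign, since the earlier zeros are simple. Integrating back from $t_0$, we find that $\sigma(t)=2$ there. Hence $d$ has no sign change, and so no zero, in $[t_0-r,t_0)$. Replacing $d$ by $-d$ if necessary, assume that $d>0$ on this interval.

Then $d'\exp(-\int k)$ is positive and non-decreasing for $t>t_0$. So $d$ increases to a finite positive limit, and $d''-kd'\ge\delta>0$ for large $t$. But $d'$ is bounded and $kd'$ is integrable at $+\infty$, a contradiction.
\end{proof}

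We apply the lemma to three choices of $d$.
\begin{itemize}
\item $d=v'$: the critical points of $v$ are non-degenerate.
\item $d=v(\cdot+s)-v$ with $s>0$: the phase curve $\gamma$ of $v$ does not intersect itself.
\item $d=w-v$, with $w$ a periodic solution having the same delay: $\gamma$ does not meet the phase curve of $w$.
\end{itemize}

\begin{lemma}\label{dich}
Either $v(t)\to0$ as $t\to+\infty$, or the $\omega$-limit set of $v$ is a single non-constant periodic orbit.
\end{lemma}

\begin{proof}
The system $v'=p$, $p'=cp-p^2+g(v(t-r))$ is a monotone cyclic feedback system of class $C^1$, whose only equilibrium is $0$. The Poincar\'e-Bendixson theorem \cite[Theorem 2.1]{MPS2} gives two alternatives for a solution of such a system that is bounded in forward time. Either its $\omega$-limit set is a single non-constant periodic orbit, or the $\alpha$- and $\omega$-limit sets of every entire solution $X$ in it consist of equilibria. In the second case $X(\pm\infty)=0$, and we must show that $X\equiv0$.

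If $v$ has finitely many critical points, then it converges and $X$ is constant. Otherwise, let $M_1,m_1,M_2,m_2,\dots$ be its successive extreme values, and put $m_0=-\infty$. If $m_{j-1}<m_j$, then $M_{j+1}<M_j$; otherwise two increasing arcs would meet by {\bf (I)}. The same argument for decreasing arcs then gives $m_j<m_{j+1}$. By induction, $M_j$ decreases to a limit $M$.

Since $X$ is a locally uniform limit of translates of $v$, it has the following property. On any compact interval where $X$ is negative at both ends and positive somewhere inside, its maximum equals $M$. If $Z(X;\R)=\infty$, there are infinitely many disjoint intervals of this kind, and $M>0$. This is incompatible with $X(\pm\infty)=0$ and the boundedness of $X'$.

So $Z(X;\R)<\infty$. If $X\not\equiv0$, Lemma \ref{sol} with $Y=X(\cdot-r)$ gives $Z(X;\R)\ge Z(X;\R)+1$. Hence $X\equiv0$.
\end{proof}

\subsection{The final part of the proof of Theorem \ref{main}}
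Let $c\ge c_*$. Lemma \ref{sw}, applied to $\psi_{a,c}$, gives
\[
a\le\frac{cr}2+\frac rc\,g\Big(\frac{cr}2\Big),\qquad r=cH(a,c).
\]
Hence $H(a,c)\to\infty$ as $a\to\infty$, locally uniformly in $c\ge c_*$. Since $H$ is continuous and positive, the minimum $h_*(c)$ exists, is positive, and is continuous in $c$. Also $h_*(c)\le H(0,c)=h_L(c)$.

For $h\ge h_*(c)$, the number $A=A(h,c)$ is well defined. By the intermediate value theorem, $H(A,c)=h$. It follows that $A$ is strictly increasing in $h$, is positive for $h>h_*(c)$, and tends to $\infty$ with $h$. At $h=h_*(c)$ we have $A=0$ exactly when $H(a,c)>h_L(c)$ for all $a>0$.

By Theorem \ref{trains}, a wave train with delay $h$ and amplitude $a$ satisfies $H(a,c)\le h$. Hence it exists only if $h\ge h_*(c)$, and then $0<a\le A$.

Suppose that $h<h_*(c)$, or that $h=h_*(c)$ and $A=0$. Then there is no wave train, and Lemma \ref{dich} gives $\phi(+\infty)=1$.

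In all other cases $A>0$, and $\psi_{A,c}$ solves \eqref{e1} with the delay $h$. Let $\Gamma$ be the phase curve of $\ln\psi_{A,c}$. The curve $\gamma$ is connected, unbounded and disjoint from $\Gamma$, so it lies in the exterior of $\Gamma$. By Corollary \ref{nest}, the origin and all periodic phase curves of amplitude less than $A$ lie in the interior of $\Gamma$. By Lemma \ref{dich}, the $\omega$-limit set of $v$ is therefore a periodic orbit of amplitude at least $A$. Its amplitude is also at most $A$. By the uniqueness in Theorem \ref{trains}, it is the orbit of $\ln\psi_{A,c}$. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{sw}}
Put $p=v'$, so that $p'=cp-p^2+g(v(t-r))$, where $g>g(-\infty)=-G(0)$.

If $c<c_*$, then a semi-wavefront would satisfy $p'\le-\delta(1+p^2)$ on a half-line $(-\infty,T]$, for some $\delta>0$. This is impossible because $\arctan p$ is bounded. Let now $c\ge c_*$. We use three facts.
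\begin{enumerate}
\item[(a)] $p'>0$ whenever $p=c/2$. Hence, once $p>c/2$, this inequality persists and $\phi$ is unbounded.
\item[(b)] If $v<0$ on $[t_0-r,t_0]$ and $p(t_0)\le0$, then $\phi$ reaches $0$ in finite time. Indeed, by \eqref{Ei}, $e^{-ct}\phi'$ becomes negative and decreases as long as $\phi>0$.
\item[(c)] If $v>0$ on $[t_0-r,t_0]$ and $p(t_0)\ge0$, then in the same way $e^{-ct}\phi'$ becomes positive and increases. So $v(t)\ge ct-C$ for large $t$.
\end{enumerate}

\emph{The estimates.} For a semi-wavefront or a wave train, $p\le c/2$ by (a). If $v(t_0)>cr/2$, then $v>0$ on $[t_0-r,t_0]$, and (c) forces $p(t_0)<0$. Since $v$ is negative at arbitrarily early times, we conclude that $v\le cr/2$.

If $p<-K$ at some time, then $p'<-p^2$ from then on, and $p$ blows up. So $p\ge-K$. Finally, if $v(t_0)<-Kr$, then $v<0$ on $[t_0-r,t_0]$, and (b) gives $p(t_0)>0$.

\emph{Existence.} Fix $L>Kr$ and an integer $n>L$. Solve \eqref{e1} by steps for $t\ge0$, with $v\equiv-n$ on $[-r,0]$ and $p(0)=p_0$. Let $U$ be the set of $p_0$ for which $p$ exceeds $c/2$ at some time. Let $D$ be the set of $p_0$ for which $\phi$ reaches $0$. Such a zero is simple, since $\phi$ solves a linear second order equation. Both sets are therefore open. They are disjoint by (a). They are non-empty, because $(c/2,\infty)\subset U$ and, by (b), $(-\infty,0]\subset D$.

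So some $p_0$ belongs to neither set. The corresponding solution is global and satisfies $p\le c/2$. The proof of the estimates above applies to it for $t\ge0$. In particular, $v$ increases while $v\le-L$, and during that time
\begin{equation}\label{last}
p'\le cp+g(-L),\qquad g(-L)<0 .
\end{equation}
If $v$ never reached $-L$, then $p$ would be bounded and integrable, contradicting \eqref{last}. So $v$ reaches $-L$, at a time $T_n\ge2(n-L)/c$.

Translate $T_n$ to $0$ and let $n\to\infty$. A subsequence converges to an entire solution $v\le cr/2$ of \eqref{E}, with bounded derivative and $v(0)=-L$, which is non-decreasing on $(-\infty,0]$. A finite limit $v(-\infty)$ would again contradict \eqref{last}. Hence $e^v$ is a semi-wavefront. \qed

\begin{thebibliography}{99}
\bibitem{BJ} J. B. van den Berg and J. Jaquette, A proof of Wright's conjecture, \emph{J. Differential Equations} 264 (2018) 7412--7462.
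\bibitem{De} K. Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985.
\bibitem{DN} A. Ducrot and G. Nadin, Asymptotic behaviour of travelling waves for the delayed Fisher-KPP equation, \emph{J. Differential Equations} 256 (2014) 3115--3140.
\bibitem{GT11} A. Gomez and S. Trofimchuk, Monotone traveling wavefronts of the KPP-Fisher delayed equation, \emph{J. Differential Equations} 250 (2011) 1767--1787.
\bibitem{GT14} A. Gomez and S. Trofimchuk, Global continuation of monotone wavefronts, \emph{J. London Math. Soc.} 89 (2014) 47--68; arXiv:1210.6419.
\bibitem{HKNT} K. Has\'ik, J. Kopfov\'a, P. N\'ab\v{e}lkov\'a and S. Trofimchuk, On the geometric diversity of wavefronts for the scalar Kolmogorov ecological equation, \emph{J. Nonlinear Sci.} 30 (2020); arXiv:1903.10339.
\bibitem{HT14} K. Has\'ik and S. Trofimchuk, Slowly oscillating wavefronts of the KPP-Fisher delayed equation, \emph{Discrete Contin. Dyn. Syst.} 34 (2014); arXiv:1206.0484.
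\bibitem{HT15} K. Has\'ik and S. Trofimchuk, An extension of Wright's 3/2-theorem for the KPP-Fisher delayed equation, \emph{Proc. Amer. Math. Soc.} 143 (2015); arXiv:1302.1132.
\bibitem{KY} J. L. Kaplan and J. A. Yorke, On the stability of a periodic solution of a differential delay equation, \emph{SIAM J. Math. Anal.} 6 (1975) 268--282.
\bibitem{KO} M. K. Kwong and C. Ou, Existence and nonexistence of monotone traveling waves for the delayed Fisher equation, \emph{J. Differential Equations} 249 (2010) 728--745.
\bibitem{LN} A. L\'opez-Nieto, \emph{Enharmonic motion: towards the global dynamics of negative delayed feedback}, Dissertation, Freie Universit\"at Berlin, 2023.
\bibitem{MPS1} J. Mallet-Paret and G. R. Sell, Systems of differential delay equations: Floquet multipliers and discrete Lyapunov functions, \emph{J. Differential Equations} 125 (1996) 385--440.
\bibitem{MPS2} J. Mallet-Paret and G. R. Sell, The Poincar\'e-Bendixson theorem for monotone cyclic feedback systems with delay, \emph{J. Differential Equations} 125 (1996) 441--489.
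\bibitem{ST} A. Solar and S. Trofimchuk, A simple approach to the wave uniqueness problem, \emph{J. Differential Equations} 266 (2019); arXiv:1808.04857.
\end{thebibliography}

\end{document}
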